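\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Global Solutions and Vanishing Shear Viscosity for the Planar MHD System without Growth of the Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar MHD system between two moving walls. For every positive shear viscosity and \emph{every} positive, twice differentiable heat conductivity $\kappa(\rho,\theta)$, we prove that large data produce a unique global strong solution. The upper and lower bounds for its density and temperature do not depend on $\kappa$. We then show that the vanishing shear viscosity limit holds, with uniform estimates, an $L^2$ rate and a boundary layer estimate, whenever the limit problem has a strong solution. We construct this solution for all large data if $\kappa\ge\kappa_1\theta^q$ at high temperature with $q>-1$, and for arbitrary $\kappa$ if the transverse initial data are small. The main tool is a time regularity estimate for one-dimensional diffusion equations that is independent of the diffusion coefficient.

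\medskip
{\bf Keywords}. Planar MHD, heat conductivity, large data, vanishing shear viscosity, boundary layer.

\medskip
{\bf 2020 MSC}. 35B45; 35Q35; 76N10; 76N20; 76W05.
\end{abstract}

\section{Introduction}

Planar magnetohydrodynamic (MHD) flows of an ideal gas in a constant longitudinal magnetic field are described by
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
&(\rho\bw)_t+(\rho u\bw-\bb)_x=\mu\bw_{xx},\\
&\bb_t+(u\bb-\bw)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x-(\kappa\theta_x)_x+pu_x=\lambda u_x^2+\mu|\bw_x|^2+\nu|\bb_x|^2 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the longitudinal velocity $u$, the transverse velocity and magnetic field $\bw,\bb\in\mathbb R^2$, and the temperature $\theta$. The pressure is $p=\gamma\rho\theta$. The constants $\gamma,\lambda,\nu$ are positive, and the shear viscosity $\mu$ lies in $[0,\mu_1]$, where $\mu_1>0$ is arbitrary. Our standing assumption on the heat conductivity is
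\begin{equation}\label{kap}
\kappa=\kappa(\rho,\theta)\ \text{ is positive and twice differentiable on }(0,\infty)^2 .
\end{equation}
We work in $Q_T=\Omega\times(0,T)$, with $\Omega=(0,1)$ and any $T>0$, and prescribe
\begin{equation}\label{ibc}
\left\{\begin{aligned}
&(\rho,u,\bw,\bb,\theta)|_{t=0}=(\rho_0,u_0,\bw_0,\bb_0,\theta_0),\\
&(u,\bb,\theta_x)|_{x=0,1}=0,\qquad \bw(0,t)=\bw^-(t),\quad \bw(1,t)=\bw^+(t).
\end{aligned}\right.
\end{equation}
The boundary condition on $\bw$ is dropped when $\mu=0$. We ask how much of the large data theory for this problem holds under \eqref{kap} alone.

For the one-dimensional Navier--Stokes equations, global strong solutions with large data go back to Kazhikhov and Shelukhin \cite{KS}, who took $\kappa$ constant; see \cite{PZ} for $\kappa=\theta^q$ with $q\ge0$. For planar MHD, conductivities comparable to $1+\theta^q$ were treated in \cite{CW,W} for $q\ge2$ and in \cite{FHL,HJ} for $q>0$. The law $\kappa=\theta^q$ with $q\ge0$ is covered by \cite{HSS}, which extends Kazhikhov's theory for constant coefficients, and on unbounded domains by the recent papers \cite{LiLiu,LW}. The case $\kappa\equiv0$ was solved by a different method in \cite{Li,LL}. We know of no published large data result that allows a positive conductivity to decay at high temperature, even for the Navier--Stokes equations.

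The limit $\mu\to0$ was justified for weak solutions by Fan, Jiang and Nakamura \cite{FJN}. The study of the accompanying boundary layer began with Frid and Shelukhin \cite{FS} in the non-magnetic case. For strong solutions of \eqref{mhd}, the limit and the layer were analysed by Ye and Zhang \cite{YZ} for constant $\kappa$, and by Zhou, Qin and Qu \cite{ZQQ} for $\kappa\ge\kappa_1(1+\theta^q)$ with $q>0$. The work closest to ours is that of Qin, Yang, Yao and Zhou \cite{QYYZ}. They obtained global existence, uniform estimates, the rate $\mu^{1/4}$ and the thickness of the layer under the condition
\begin{equation}\label{old}
\kappa(\rho,\theta)\ge\kappa_1\theta^q,\qquad \kappa_1>0,\quad q>0 .
\end{equation}

We use the usual notation for Lebesgue and Sobolev spaces, and abbreviate $L^s(0,T;X)$ to $L^sX$. As in \cite{QYYZ}, the data satisfy
\begin{equation}\label{data}
\left\{\begin{aligned}
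&\rho_0,\theta_0,\bw_0\in H^1(\Omega),\quad \min\rho_0>0,\quad\min\theta_0>0,\quad \bb_0\in H^1_0(\Omega),\\
&u_0\in H_0^1(\Omega)\cap W^{2,m}(\Omega)\ \text{ for some }m>1,\\
&\bw^\pm\in C^1[0,T],\quad \bw_0(0)=\bw^-(0),\quad \bw_0(1)=\bw^+(0).
\end{aligned}\right.
\end{equation}
For $\mu>0$, a \emph{strong solution} is a solution with $\rho,\theta$ bounded away from zero and
\[
\rho\in L^\infty H^1,\qquad (u,\bw,\bb,\theta)\in L^\infty H^1\cap L^2H^2,\qquad (\rho_t,u_t,\bw_t,\bb_t,\theta_t)\in L^2(Q_T).
\]
For $\mu=0$ we use the class $\mathbb F$ of \cite{QYYZ}. With $\omega(x)=\min\{x,1-x\}$, it consists of the bounded $(\rho,u,\bw,\bb,\theta)$ with $\rho,\theta$ positive and bounded away from zero, $(u,\bb)|_{x=0,1}=0$, and
\begin{gather*}
(\rho_t,\rho_x,u_x,\bb_x,\theta_x,\sqrt\omega\,\bw_x)\in L^\infty L^2,\qquad (u_x,\bb_x,\theta_x)\in L^2L^\infty,\\
\bw\in L^\infty W^{1,1},\qquad (u_t,\bw_t,\bb_t,\theta_t,u_{xx},\theta_{xx},\sqrt\omega\,\bb_{xx})\in L^2(Q_T).
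\end{gather*}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{kap} and \eqref{data}.

{\rm(i)} For every $\mu\in(0,\mu_1]$, problem \eqref{mhd}, \eqref{ibc} has a unique strong solution on $Q_T$. For each $\mu_0>0$ there is a constant $C$, independent of $\kappa$, such that
\begin{equation}\label{box}
C^{-1}\le\rho,\theta\le C\quad\text{in }Q_T,\qquad \mu_0\le\mu\le\mu_1 .
\end{equation}

{\rm(ii)} The problem with $\mu=0$ has at most one solution in $\mathbb F$. It has one in each of the following cases:
\begin{itemize}
\item[\rm(a)] there are $\kappa_1>0$, $\alpha\ge0$ and $q>\alpha-1$ such that
\begin{equation}\label{new}
\kappa(\rho,\theta)\ge\kappa_1\min\{1,\rho\}^{\alpha}\,\theta^q\qquad\text{for }\rho>0,\ \theta\ge1;
\end{equation}
\item[\rm(b)] $\|(\bw_0,\bb_0)\|_{H^1}\le\epsilon_0$, where $\epsilon_0>0$ depends only on $\rho_0,u_0,\theta_0,T,\gamma,\lambda,\nu$.
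\end{itemize}

{\rm(iii)} Suppose that the problem with $\mu=0$ has a solution $(\bar\rho,\bar u,\bar\bw,\bar\bb,\bar\theta)\in\mathbb F$. Then, with $C$ independent of $\mu\in(0,\mu_1]$, the solutions in {\rm(i)} satisfy
\begin{equation}\label{unif}
\begin{aligned}
&C^{-1}\le\rho,\theta\le C,\qquad \|(u,\bw,\bb)\|_{L^\infty(Q_T)}+\|\bw_x\|_{L^\infty L^1}\le C,\\
&\|(\rho_t,\rho_x,u_x,\bb_x,\theta_x,\sqrt\omega\,\bw_x,\mu^{1/4}\bw_x)\|_{L^\infty L^2}\le C,\\
&\|(u_t,\bw_t,\bb_t,\theta_t,u_{xx},\theta_{xx},\sqrt\omega\,\bb_{xx},\mu^{3/4}\bw_{xx})\|_{L^2(Q_T)}\le C,
\end{aligned}
\end{equation}
and
\begin{equation}\label{rate}
\begin{aligned}
&\|(\rho-\bar\rho,u-\bar u,\bw-\bar\bw,\bb-\bar\bb,\theta-\bar\theta)\|_{L^\infty L^2}\\
&\qquad+\|(u_x-\bar u_x,\bb_x-\bar\bb_x,\theta_x-\bar\theta_x)\|_{L^2(Q_T)}\le C\mu^{1/4}.
\end{aligned}
\end{equation}
Moreover, for $0<\vartheta<1/4$, $0<\delta<1/2$ and $1\le r<\infty$, as $\mu\to0$,
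\begin{equation}\label{conv}
\begin{aligned}
&(\rho,u,\bb,\theta)\to(\bar\rho,\bar u,\bar\bb,\bar\theta)\quad\text{in }C^\vartheta(\overline Q_T),\\
&\bw\to\bar\bw\quad\text{in }C^\vartheta([\delta,1-\delta]\times[0,T])\text{ and in }L^r(Q_T).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Part (i) requires no bound on $\kappa$ from below or from above. With zero transverse data it is a result on the Navier--Stokes equations. Case (a) with $\alpha=0$ extends the main theorem of \cite{QYYZ} from $q>0$ to $q>-1$. In case (b), the conductivity, the longitudinal data and the size of the wall motion are unrestricted, so the boundary layer may be large.
\end{remark}

\begin{remark}
One case remains open. We do not prove that the problem with $\mu=0$ is globally solvable when \eqref{new} fails and $(\bw_0,\bb_0)$ is large. By (iii), this is the only obstacle to removing \eqref{old} from the whole theorem of \cite{QYYZ}.
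\end{remark}

Let us outline the proof. It suffices to bound $\rho$ and $\theta$ from above and below, since $\kappa$ can then be modified so that \cite{QYYZ} applies. The usual argument uses a lower bound for $\kappa$ to control $\theta_x$. We use instead regularity of $\theta$ \emph{in time}, which in one space dimension holds whatever the conductivity. It rests on two facts: the total heat flux is bounded (Lemma \ref{flux}), and a temperature profile cannot be displaced without dissipation (Lemma \ref{displ}). A dyadic decomposition in time then bounds the longitudinal stress in $L^1L^\infty$ by a constant, and in $L^2L^\infty$ by $C\log\sup\theta$. One logarithm is exactly what a Gronwall argument can absorb (Lemma \ref{close}).

Several ingredients are borrowed. The representation of the specific volume is that of \cite{KS}. The use of the equations for the effective viscous fluxes follows \cite{Li,LL}; see also \cite{YZ}. Lemma \ref{flux} is a relative of the rearrangement estimates of Talenti \cite{T}. Lemma \ref{displ} is in the spirit of the rigidity of averaging on a line found by H\"aggstr\"om \cite{H}. The logarithmic summation over scales is of Brezis--Gallou\"et type \cite{BG}.

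Our second result concerns the boundary layer. We use the following notion from \cite{FS}.

\begin{definition}
A function $\delta(\mu)$ decreasing to $0$ as $\mu\downarrow0$ is a BL-thickness if the difference between the solutions for $\mu>0$ and $\mu=0$ tends to zero in $L^\infty((\delta(\mu),1-\delta(\mu))\times(0,T))$, while its norm in $L^\infty(Q_T)$ has a positive lower limit.
\end{definition}

\begin{theorem}\label{BL}
In the situation of Theorem \ref{main}{\rm(iii)}, and in particular in cases {\rm(a)} and {\rm(b)}, suppose that $(\bw^-,\bw^+)\not\equiv(\bar\bw(0,\cdot),\bar\bw(1,\cdot))$. Then every $\delta(\mu)\downarrow0$ with $\sqrt\mu/\delta(\mu)\to0$ is a BL-thickness.
\end{theorem}

Theorem \ref{main} is proved in Section 2 and Theorem \ref{BL} in Section 3.

\section{Proof of Theorem 1.1}

We shall use the following result, which is contained in \cite[Theorem 1.1]{QYYZ}.

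\begin{theoremA}
Assume \eqref{kap}, \eqref{old} and \eqref{data}. Then problem \eqref{mhd}, \eqref{ibc} has a unique strong solution for every $\mu>0$ and a unique solution in $\mathbb F$ for $\mu=0$, and \eqref{unif}--\eqref{conv} hold.
\end{theoremA}

For $N>1$ let $\mathcal B_N=[1/N,N]^2$. Choose a smooth function $\zeta_N:(0,\infty)^2\to[0,1]$ that vanishes on $\mathcal B_N$ and equals $1$ outside $\mathcal B_{2N}$, and put
\[
\kappa^N=\kappa+\theta\,\zeta_N(\rho,\theta).
\]
Then $\kappa^N\ge\kappa$ and $\kappa^N\ge c_N\theta$ with $c_N>0$, so Theorem A applies to $\kappa^N$. Functions with $(\rho,\theta)\in\mathcal B_N$ solve the problem for $\kappa$ if and only if they solve it for $\kappa^N$. Any two solutions take values in a common $\mathcal B_N$, and this proves the uniqueness statements in (i) and (ii). For existence we need bounds on $\rho$ and $\theta$ that do not depend on $N$.

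\subsection{A diffusion equation with an arbitrary coefficient}

Let $I$ be a bounded open interval and $0<T'\le T$. We write $\|\cdot\|_r$ for the norm of $L^r(I)$ and $\|\cdot\|_{s,r}$ for that of $L^s(0,T';L^r(I))$. Consider a weak solution $\theta\in C([0,T'];L^2)\cap L^2(0,T';H^1)$ of
\begin{equation}\label{heat}
\theta_t=(a\theta_y)_y+f,\qquad \theta_y|_{\partial I}=0,
\end{equation}
with $\sup_t\|\theta(t)\|_1\le E_0$. Here $f\in L^2$, and $a$ is continuous and positive on $\bar I\times[0,T']$. In this subsection $C$ depends only on $|I|$, $T$ and $E_0$.

In Lemmas \ref{flux} and \ref{displ} we may assume that all functions are smooth. Indeed, approximate $a$ uniformly by smooth functions, and approximate $f$ and the initial value in $L^2$ by smooth functions with compact support. The solutions converge in $C_tL^2\cap L^2_tH^1$, and the asserted inequalities pass to the limit.

Fix a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,1/2]$ and $\beta'=1$ on $[1,\infty)$. For $K>0$ put $\beta_K(\xi)=K\beta(\xi/K)$ and
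\[
\Psi_K(z)=4E_0\int_I\beta_K(z)\,dy-K\mathcal N(\beta_K(z)),
\]
where, for $h\ge0$,
\[
\mathcal N(h)=\iint_{I\times I}\min\{h(y),h(y')\}\,dy\,dy'=\int_0^\infty|\{h>\eta\}|^2\,d\eta .
\]
If $\|z\|_1\le E_0$, then $|\{\beta_K(z)>0\}|\le2E_0/K$. Hence, on this ball of $L^1$, the functional $\Psi_K$ takes values in $[0,4E_0^2]$ and is Lipschitz with constant $8E_0$.

\begin{lemma}\label{flux}
For $K>0$ and $0\le s<t\le T'$,
\[
2K\int_s^t\!\!\int_I\beta_K'(\theta)\,a|\theta_y|\le\Psi_K(\theta(s))-\Psi_K(\theta(t))+8E_0\int_s^t\!\!\int_I|f| .
\]
\end{lemma}

\begin{proof}
The function $h=\beta_K(\theta)$ satisfies
\begin{equation}\label{heq}
h_t=(ah_y)_y-r+\beta_K'(\theta)f,\qquad r=\beta_K''(\theta)a\theta_y^2\ge0 .
\end{equation}
Regularize the minimum by $m_\epsilon(\xi,\xi')=\frac12\big(\xi+\xi'-\sqrt{(\xi-\xi')^2+\epsilon^2}\big)$. At each time let $n_\epsilon(\xi)=\int_I\partial_\xi m_\epsilon(\xi,h(y'))\,dy'$. This function is decreasing and takes values in $[0,|I|]$. By \eqref{heq},
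\[
\frac d{dt}\iint_{I\times I}m_\epsilon(h(y),h(y'))
=2\int_I|n_\epsilon'(h)|\,ah_y^2+2\int_In_\epsilon(h)\big(\beta_K'(\theta)f-r\big).
\]
The kernel $-\partial_\xi^2m_\epsilon$ is a nonnegative approximate identity in $\xi-\xi'$. If $h_y(y)\ne0$, integration over $y'$ near $y$ gives $\liminf_{\epsilon\to0}|n_\epsilon'(h(y))|\ge1/|h_y(y)|$. The last integrand vanishes where $h=0$. Where $h(y)>0$, we have $\limsup_{\epsilon\to0} n_\epsilon(h(y))\le|\{h>0\}|\le2E_0/K$. Fatou's lemma and dominated convergence now give
\[
2\int_s^t\!\!\int_Ia|h_y|\le\mathcal N(h(t))-\mathcal N(h(s))+\frac{4E_0}K\int_s^t\!\!\int_I(r+|f|).
\]
Integration of \eqref{heq} shows that $\iint r\le\int_Ih(s)-\int_Ih(t)+\iint|f|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{displ}
Let $g$ solve \eqref{heat} with $f=0$ on $R=\bar I\times[s,t]$, and let $\xi\in\mathbb R$, $\delta>0$. The set of $y\in I$ for which one of the numbers $g(y,s)$, $g(y,t)$ is less than $\xi$ and the other is greater than $\xi+\delta$ has measure at most
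\[
C\delta^{-2}\iint_{\{\xi<g<\xi+\delta\}}ag_y^2 .
\]
\end{lemma}

\begin{proof}
After an affine change of $g$, possibly reversing its sign, it suffices to show that
\[
X=\{y\in I:\ g(y,s)>4,\ g(y,t)<0\}
\]
has measure at most $C\mathcal D(R)$, where $\mathcal D(U)=\iint_{U\cap\{0<g<4\}}ag_y^2$. We call $\bar I\times\{s\}$ the bottom and $\bar I\times\{t\}$ the top. Open sets and components are taken relative to $R$.

Let $h$ be smooth. Suppose that a function $\Phi$ on $R$ equals $h(g)$ on an open set $U$ and is constant near each point of $R\setminus U$. Then $\Phi_t=(a\Phi_y)_y-1_Uh''(g)ag_y^2$, and so
\begin{equation}\label{loc}
\int_I\Phi(t)\,dy-\int_I\Phi(s)\,dy=-\iint_Uh''(g)\,ag_y^2 .
\end{equation}

Let $U_0$ be the union of the components of $\{g>2\}$ that do not meet the top. Apply \eqref{loc} to $\Phi=h(g)1_{U_0}$, where $h\ge0$ vanishes on $(-\infty,3]$ and equals $1$ on $[4,\infty)$. We find that the points $y\in X$ with $(y,s)\in U_0$ have measure at most $C\mathcal D(R)$.

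Now fix $y\in X$ with $(y,s)\notin U_0$. Some path in $\{g>2\}$ joins $(y,s)$ to the top. The component $U_1$ of $\{g<0\}$ containing $(y,t)$ meets the bottom. Otherwise, take a convex $h\ge0$ that vanishes on $[g(y,t)/2,\infty)$ and is positive at $g(y,t)$; then \eqref{loc} with $\Phi=h(g)1_{U_1}$ gives the contradiction $\int_I\Phi(t)\le0$. Hence there is a simple polygonal arc $\Gamma\subset\{g<0\}$ from $(y,t)$ to the bottom. We may take it to avoid the corners and to lie in the interior of $R$ except for its endpoints. It divides $R$ into a left and a right part.

Let $U\supset\Gamma$ be the component of $\{g<2\}$ containing $(y,t)$. Let $y_-(U)$ and $y_+(U)$ be the infimum and supremum of $\{z:(z,s)\in U\}$. We cannot have $y_-<y<y_+$. In that case a path in $U$ would join two bottom points on opposite sides of $(y,s)$, and it would meet the path in $\{g>2\}$ from $(y,s)$ to the top.

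Suppose that $y\le y_-$. Take $0\le h\le1$ with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. Set $\Phi=h(g)1_U$ to the left of $\Gamma$, and $\Phi=1$ on $\Gamma$ and to its right. Then $0\le\Phi\le1$, $\Phi(z,t)=1$ for $z\ge y$, and $\Phi(z,s)=0$ for $z<y_-$. Apply \eqref{loc}, with the part of $U$ to the left of $\Gamma$ as the open set. This gives $y_--y\le C\mathcal D(U)$. In the same way, $y-y_+\le C\mathcal D(U)$ if $y\ge y_+$.

Thus the points $y$ that lead to a given component $U$ have measure at most $C\mathcal D(U)$. Summing over the components, which are disjoint, completes the proof.
\end{proof}

For $0<\ell\le\sqrt T$, let $X_\ell$ be $H^1(I)$ with the norm
\[
\|\psi\|_{X_\ell}^2=\ell^{-1}\|\psi\|_2^2+\ell\|\psi_y\|_2^2 .
\]
If $\|\psi\|_{X_\ell}\le1$, then
\begin{equation}\label{test}
\|\psi\|_\infty\le C,\qquad\|\psi\|_3\le C\ell^{1/3},\qquad \|\psi\|_2\le\ell^{1/2},\qquad\|\psi_y\|_2\le\ell^{-1/2}.
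\end{equation}
For a finite nonnegative sequence $\Delta=(\Delta_j)$, put $|\Delta|_r=(\sum_j\Delta_j^r)^{1/r}$ and
\[
[\Delta]_\ell=\inf\big\{|\Delta'|_2+\ell^{1/4}|\Delta''|_{4/3}:\ \Delta\le\Delta'+\Delta'',\ \ \Delta',\Delta''\ge0\big\}.
\]
The next lemma is the key estimate of the paper.

\begin{lemma}\label{time}
Let $0\le\theta\le M$ with $M\ge1$, and put $F=1+\|f\|_{1,1}$. Let $0\le t_0<\dots<t_n\le T'$ and $\Delta_j=\|\theta(t_j)-\theta(t_{j-1})\|_{X_\ell^*}$. Then
\begin{equation}\label{t1}
|\Delta|_2\le CF^{1/2}\min\{1,(M\ell)^{1/3}\},\qquad [\Delta]_\ell\le C\ell^{1/12}F^{3/4},
\end{equation}
and for every $K>0$,
\begin{equation}\label{t2}
\sum_j\big|\{y:\ \theta(y,t_j)>K,\ \theta(y,t_{j-1})<K/2\}\big|\le CF/K .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} On $[t_{j-1},t_j]$, let $g$ solve \eqref{heat} with $f=0$ and $g(t_{j-1})=\theta(t_{j-1})$. Then $0\le g\le M$ and $\|g\|_1\le E_0$. By the $L^1$ contraction property, $\varrho_j=\theta(t_j)-g(t_j)$ satisfies
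\begin{equation}\label{rem}
\sum_j\|\varrho_j\|_1\le F,\qquad\|\varrho_j\|_1\le C,\qquad\|\varrho_j\|_\infty\le M .
\end{equation}
With integrals taken over $I\times(t_{j-1},t_j)$, define
\[
D_{K,j}=\frac1K\iint_{\{K/2<g<2K\}}ag_y^2+K\iint\beta_K'(g)\,a|g_y| .
\]
Let $h_K$ vanish on $(-\infty,K/2]$ and satisfy $h_K''=K^{-1}1_{(K/2,2K)}$. Put $\widetilde\Psi_K(z)=\int_Ih_K(z)+\frac12\Psi_K(z)$. The chain rule and Lemma \ref{flux} give
\[
D_{K,j}\le\widetilde\Psi_K(\theta(t_{j-1}))-\widetilde\Psi_K(g(t_j)).
\]
On the ball $\|z\|_1\le E_0$, the functional $\widetilde\Psi_K$ is bounded and Lipschitz in $L^1$, uniformly in $K$. By \eqref{rem} the sum over $j$ telescopes up to an error $CF$. Hence
\begin{equation}\label{D}
D_{K,j}\le C,\qquad\sum_jD_{K,j}\le CF .
\end{equation}
The $j$th set in \eqref{t2} is contained in $\{|\varrho_j|>K/4\}\cup\{g(t_j)>3K/4,\ g(t_{j-1})<K/2\}$. By Lemma \ref{displ}, its measure is at most $C(\|\varrho_j\|_1+D_{K,j})/K$. This proves \eqref{t2}.

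{\bf Step 2.} To prove \eqref{t1} we may add $1$ to $\theta$, and so assume $g\ge1$. Let $K$ run through $1,2,4,\dots$. The function $\chi_K=\beta_K-\beta_{2K}$ satisfies $0\le\chi_K'\le\beta_K'\le1$ and $|\chi_K''|\le C/K$. It vanishes below $K/2$ and is constant above $2K$. For fixed $j$ put
\[
z_K=\chi_K(g(t_j))-\chi_K(g(t_{j-1})),\qquad \varphi_K=\int_{t_{j-1}}^{t_j}\chi_K'(g)\,ag_y\,dt .
\]
If $|z_K(y)|>2\eta$, then some interval $[i\eta,(i+1)\eta]\subset(K/2,2K)$ with $i\in\mathbb N$ lies strictly between $g(y,t_{j-1})$ and $g(y,t_j)$. Summing Lemma \ref{displ} over $i$, we obtain
\[
|\{|z_K|>2\eta\}|\le C\eta^{-2}KD_{K,j}\qquad(\eta>0).
\]
Also $|\{z_K\ne0\}|\le C/K$. Integration of the distribution function gives
\[
\|z_K\|_1\le CD_{K,j}^{1/2},\qquad\|z_K\|_{3/2}\le CK^{1/3}D_{K,j}^{1/2}.
\]
By the equation, $\partial_y\varphi_K=z_K+\int\chi_K''(g)ag_y^2\,dt$, and $\varphi_K=0$ on $\partial I$. Therefore $\|\varphi_K\|_\infty\le CD_{K,j}^{1/2}$. Since $\|\varphi_K\|_1\le D_{K,j}/K$, it follows that
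\[
\|\varphi_K\|_2\le CK^{-1/2}D_{K,j}^{3/4}.
\]

{\bf Step 3.} For any dyadic $K_*\ge1$ we have $g=\mathrm{const}+\sum_{K<K_*}\chi_K(g)+\beta_{K_*}(g)$ and $\beta_{K_*}'=\sum_{K\ge K_*}\chi_K'$. Thus, for $\psi\in H^1(I)$,
\[
\int_I\psi\,\big(g(t_j)-g(t_{j-1})\big)=\sum_{K<K_*}\int_I\psi z_K-\sum_{K\ge K_*}\int_I\psi_y\varphi_K-\iint\psi\,\beta_{K_*}''(g)\,ag_y^2 .
\]
By \eqref{test} and Step 2,
\begin{equation}\label{split}
\Delta_j\le C\sum_{K<K_*}(K\ell)^{1/3}D_{K,j}^{1/2}+C\sum_{K\ge K_*}(K\ell)^{-1/2}D_{K,j}^{3/4}+CD_{K_*,j}+\|\varrho_j\|_{X_\ell^*}.
\end{equation}
By \eqref{test} and \eqref{rem}, the last term is bounded both by $C\|\varrho_j\|_1^{3/4}$ and by $C(M\ell)^{1/3}\|\varrho_j\|_1^{1/2}$.

We now use \eqref{rem}, \eqref{D} and Minkowski's inequality with three choices of $K_*$. If $K_*$ is comparable to $\ell^{-1}$, we get $|\Delta|_2\le CF^{1/2}$. If $2M<K_*\le4M$, then $D_{K,j}=0$ for $K\ge K_*$, and we get $|\Delta|_2\le C(M\ell)^{1/3}F^{1/2}$. Finally let $K_*$ be comparable to $\ell^{-3/4}$. Let $\Delta_j'$ be the first sum in \eqref{split} and $\Delta_j''$ the remaining terms. Then $|\Delta'|_2\le C\ell^{1/12}F^{1/2}$ and $|\Delta''|_{4/3}\le C\ell^{-1/8}F^{3/4}$, which gives the bound for $[\Delta]_\ell$.
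\end{proof}

\subsection{A priori estimates independent of $\kappa$ and $\mu$}

Consider a strong solution with $\mu>0$, or a solution in $\mathbb F$ with $\mu=0$, for any conductivity satisfying \eqref{kap}. We pass to the mass coordinate $y=\int_0^x\rho\,dx'$, which ranges over $I=(0,\int_\Omega\rho_0)$. From now on $\partial_t$ is taken at fixed $y$ unless stated otherwise. We put $v=1/\rho$, so that $\int_Iv\,dy=1$ and $\partial_x=v^{-1}\partial_y$. Set
\begin{gather*}
\sigma=\lambda u_x-p,\qquad G=\sigma-\tfrac12|\bb|^2,\qquad\bS=\mu\bw_x+\bb,\qquad\bJ=\nu\bb_x+\bw,\\
\cE=\tfrac12v|\bb|^2,\qquad\Pi=\gamma\theta+\cE .
\end{gather*}
The first four equations of \eqref{mhd} and the definition of $G$ read
\begin{equation}\label{lag}
v_t=u_y,\qquad u_t=G_y,\qquad\bw_t=\bS_y,\qquad(v\bb)_t=\bJ_y,\qquad vG=\lambda u_y-\Pi .
\end{equation}
In particular $G,\bS,\bJ\in L^2H^1$, also when $\mu=0$. The temperature solves \eqref{heat} with $a=\rho\kappa$ and
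\begin{equation}\label{f}
f=\sigma u_y+v(\mu|\bw_x|^2+\nu|\bb_x|^2)=\frac\gamma\lambda\theta\sigma+v\Big(\frac{\sigma^2}\lambda+\mu|\bw_x|^2+\nu|\bb_x|^2\Big),
\end{equation}
and $f\in L^2L^2\cap L^1L^\infty$.

Let $\Theta(t)=\|\theta(t)\|_\infty$. For $0<T'\le T$ we introduce the following finite quantities, all taken over $I\times(0,T')$:
\begin{gather*}
M=3+\sup\theta,\qquad L=\log M,\qquad V=1+\sup v,\qquad F=1+\|f\|_{1,1},\\
Z=1+\|\sqrt v\,\sigma\|_{2,2},\qquad B=1+\|\sqrt v\,(\bb_x,\sqrt\mu\,\bw_x)\|_{2,2},\qquad W=\|\sqrt v\,\bw\|_{2,2}.
\end{gather*}
In this subsection $C$ depends only on bounds for the data in \eqref{data} and on $T,\gamma,\lambda,\nu,\mu_1$. It is independent of $\kappa$, $\mu$ and $T'$. When $\mu=0$, it is also independent of $\bw^\pm$ and $\mu_1$.

The first lemma is essentially standard; cf.\ \cite{KS,QYYZ}.

\begin{lemma}\label{basic}
For $0\le t\le T'$,
\begin{gather}
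\int_I\big(\theta+u^2+|\bw|^2+v|\bb|^2\big)\,dy\le C,\qquad\theta\ge C^{-1},\label{en}\\
C^{-1}\Big(1+\int_0^t\theta(y,s)\,ds\Big)\le v(y,t)\le Ce^{CB}\Big(1+\int_0^t\Theta\,ds\Big).\label{v}
\end{gather}
Moreover,
\begin{equation}\label{b}
\|\bb\|_{4,\infty}^2+\big\|\sqrt v\,|\bb|^2\big\|_{2,2}^2\le CB,\qquad B\le CZ^{2/3},\qquad F\le C+C\|\theta\sigma\|_{1,1}.
\end{equation}
\end{lemma}

\begin{proof}
The total energy $\mathcal H=\int_I(\theta+\frac12u^2+\frac12|\bw|^2+\cE)$ satisfies $\mathcal H'=[\bS\cdot\bw]_{\partial I}$, which vanishes if $\mu=0$. If $\mu>0$, let $\bz=\bw^-+x(\bw^+-\bw^-)$. Then $|\bz_t|\le C(1+|u|)$ and $\int_Iv\bS=\mu(\bw^+-\bw^-)+\int_Iv\bb$. Hence
\[
\frac d{dt}\Big(\mathcal H-\int_I\bw\cdot\bz\Big)=(\bw^+-\bw^-)\cdot\int_Iv\bS-\int_I\bw\cdot\bz_t\le C(1+\mathcal H),
\]
and Gronwall's inequality bounds $\mathcal H$.

Let $\phi=\int_0^yu_0\,dy'+\int_0^tG\,ds$. Then $\phi_y=u$, $\phi_t=G$ and $\frac d{dt}\int_Iv\phi=-\int_I(u^2+\Pi)$. Since $\int_Iv=1$, we get $|\phi|\le C$. By \eqref{lag}, $\lambda(ve^{-\phi/\lambda})_t=\Pi e^{-\phi/\lambda}$, so $v$ is comparable to $1+\int_0^t\Pi\,ds$. Next,
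\begin{equation}\label{bsup}
\|\bb\|_\infty^2\le2\|\sqrt v\,\bb\|_2\|\sqrt v\,\bb_x\|_2\le C\|\sqrt v\,\bb_x\|_2 .
\end{equation}
This gives the first inequality in \eqref{b}, and Gronwall's inequality then gives \eqref{v}. Since $f\ge-\gamma^2\theta^2/(4\lambda v)\ge-C\theta^2$, comparison with a solution of $\underline\theta'=-C\underline\theta^2$ bounds $\theta$ from below.

The transverse energy satisfies
\begin{equation}\label{tr}
\frac12\frac d{dt}\int_I(|\bw|^2+v|\bb|^2)+\int_Iv(\mu|\bw_x|^2+\nu|\bb_x|^2)=\mathcal H'-\frac12\int_Iu_y|\bb|^2 .
\end{equation}
As $\lambda u_y\ge v\sigma$, integration yields $B^2\le CZB^{1/2}$, that is, $B\le CZ^{2/3}$. Finally, $\iint f\le C$ by \eqref{en}, and $f\ge-C\theta|\sigma|$ by \eqref{f}. This gives the bound for $F$.
\end{proof}

\begin{lemma}\label{press}
We have $\|\theta/\sqrt v\|_{2,2}\le CF^{1/2}L$.
\end{lemma}

\begin{proof}
Apply \eqref{t2} to the times $t_0+js$ and integrate over $t_0\in(0,s)$. This gives
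\begin{equation}\label{shift}
\int_s^{T'}\big|\{y:\ \theta(y,t)>K,\ \theta(y,t-s)<K/2\}\big|\,dt\le CsF/K .
\end{equation}
For dyadic $K\in[1,M]$ let $A_K=\{(y,t):K<\theta\le2K\}$. Its time slices have measure at most $C/K$. Write the lower bound in \eqref{v} as $v\ge c_0(1+\int_0^t\theta)$. Given $z>0$, put $\tau=4z/(c_0K)$. If $v(y,t)<z$ and $t>\tau$, then $\theta(y,t-s)<K/2$ for at least half of the values $s\in(0,\tau)$. Averaging \eqref{shift} over $s$, and adding the contribution of $t\le\tau$, we find
\[
|A_K\cap\{v<z\}|\le C\tau F/K\le CFz/K^2 .
\]
We use this for dyadic $z$ between $c_0$ and $K$, and use $|A_K|\le C/K$ where $v\ge K$. The result is $\iint_{A_K}\theta^2/v\le CF\log(2K)$. Summing over $K$ proves the lemma, since the set $\{\theta\le1\}$ contributes at most $C$.
\end{proof}

We next convert time regularity of $\Pi$ into bounds for $G$. For $P\in H^1(0,T';L^2(I))$, let $H=\cG P$ be the weak solution of
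\begin{equation}\label{lin}
(vH)_t-\lambda H_{yy}=-P_t,\qquad H_y|_{\partial I}=0,\qquad H|_{t=0}=0 .
\end{equation}
It exists and is unique in $C_tL^2\cap L^2_tH^1$, because $v$ and $1/v$ belong to $L^\infty H^1$ and $v_t\in L^2L^\infty$.

We need two energy estimates. Integrate \eqref{lin} in time and test the result with $H$. With $U=\int_0^tH_y\,ds$, we get $\int_IvH^2+\frac\lambda2\frac d{dt}\|U\|_2^2=-\int_I(P-P(0))H$. Hence
\begin{equation}\label{E0}
\|\sqrt v\,H\|_{2,2}^2\le\int_0^{T'}\Big|\int_I(P-P(0))H\,dy\Big|\,dt .
\end{equation}
Testing \eqref{lin} itself with $H$ produces the term $-\frac12\int_Iv_tH^2=\int_IuHH_y$. By \eqref{en}, it is at most $C\|H\|_\infty\|H_y\|_2\le\frac\lambda2\|H_y\|_2^2+C\|H\|_2^2$. Therefore
\begin{equation}\label{E1}
\frac d{dt}\int_IvH^2+\lambda\int_IH_y^2\le C\int_IvH^2+2\Big|\int_IP_tH\Big| .
\end{equation}
Neither estimate uses an upper bound for $v$.

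For $k\ge0$ let $\ell_k=(2^{-k}T')^{1/2}$, and let $\Delta^kP$ be the sequence
\[
\big\|P(j\ell_k^2)-P((j-1)\ell_k^2)\big\|_{X_{\ell_k}^*},\qquad 1\le j\le2^k .
\]

\begin{lemma}\label{dyadic}
There is a decomposition $\cG P=\sum_{k\ge0}H_k$, convergent in $L^\infty L^2\cap L^2H^1$, such that
\begin{gather}
\|H_k\|_{2,\infty}+\ell_k^{-1/2}\|\sqrt v\,H_k\|_{2,2}+\ell_k^{1/2}\|\sqrt v\,H_k\|_{\infty,2}\le C|\Delta^kP|_2,\label{H2}\\
\|H_k\|_{1,\infty}\le C[\Delta^kP]_{\ell_k}.\label{H1}
\end{gather}
\end{lemma}

\begin{proof}
Let $P^k$ be the piecewise linear interpolant of $P$ at the times $j\ell_k^2$, let $P^{-1}=P(0)$, and put $H_k=\cG(P^k-P^{k-1})$. Since $P^k\to P$ in $H^1(0,T';L^2)$, the series converges by \eqref{E1}.

Fix $k$ and write $\ell=\ell_k$, $H=H_k$. We have
\[
P^k-P^{k-1}=\sum_i\Lambda_i(t)\pi_i(y),\qquad|\Lambda_i|\le1,\quad|\Lambda_i'|\le\ell^{-2},\quad\Lambda_i(0)=0,
\]
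where the $\Lambda_i$ are supported in non-overlapping intervals $\mathcal T_i$ of length at most $2\ell^2$. For $k\ge1$, $\pi_i$ is half the difference of two consecutive increments of $P$. For $k=0$ there is a single term, with $\pi_1=P(T')-P(0)$. It is therefore enough to prove \eqref{H2} and \eqref{H1} with $\Delta^kP$ replaced by the sequence $c_i=\|\pi_i\|_{X_\ell^*}$.

Put $X^2=\int_0^{T'}\|H\|_{X_\ell}^2dt$ and $R=\sum_ic_i\int_{\mathcal T_i}\|H\|_{X_\ell}dt$. By the Cauchy--Schwarz inequality, $R\le C\ell|c|_2X$. Estimates \eqref{E0} and \eqref{E1} give
\[
\|\sqrt v\,H\|_{2,2}^2\le R,\qquad\|\sqrt v\,H\|_{\infty,2}^2+\|H_y\|_{2,2}^2\le C\ell^{-2}R .
\]
Hence $X^2\le CR/\ell\le C|c|_2X$. Thus $X\le C|c|_2$ and $R\le C\ell|c|_2^2$, which proves \eqref{H2}.

Suppose next that the sum consists of one term, and that $\mathcal T_i$ begins at $t_i$. Then $H=0$ before $t_i$. Multiply \eqref{E1} by $\zeta=t-t_i+\ell^2$ and integrate. Since $\zeta|\Lambda_i'|\le3$, we obtain
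\[
\int_{t_i}^{T'}\big(\|H\|_2^2+\zeta\|H_y\|_2^2\big)\,dt\le CR\le C\ell c_i^2 .
\]
Now $\|H\|_\infty\le C\zeta^{-1/4}(\|H\|_2^2+\zeta\|H_y\|_2^2)^{1/2}$ and $\int\zeta^{-1/2}dt\le C$. So $\|H\|_{1,\infty}\le C\ell^{1/2}c_i$. By linearity and the previous paragraph, every sum of the above form satisfies
\[
\|H\|_{1,\infty}\le C\min\{|c|_2,\ \ell^{1/2}|c|_1\}.
\]
Use the first bound for the terms with $c_i\le\ell^{3/4}|c|_{4/3}$ and the second for the others. This gives $\|H\|_{1,\infty}\le C\ell^{1/4}|c|_{4/3}$. Finally, if $c\le c'+c''$, divide each $\pi_i$ into two parts in the ratio $c_i':c_i''$. This proves \eqref{H1}.
\end{proof}

\begin{lemma}\label{stress}
We have $Z\le CF^{1/4}$, $B\le CF^{1/6}$, and
\begin{gather}
\|\sigma\|_{1,\infty}\le C(F^{3/4}+BW),\qquad\|u\|_{3,\infty}\le C(F^{1/2}+BW),\label{s1}\\
\|\sigma\|_{2,\infty}\le C(F^{1/2}+BW)\log\big(M+\|\cE_t\|_{2,2}\big).\label{s2}
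\end{gather}
\end{lemma}

\begin{proof}
By \eqref{lag} and $u|_{\partial I}=0$,
\[
G=G^0+\cG\Pi=G^0+\gamma\cG\theta+\cG\cE,
\]
where $G^0$ solves \eqref{lin} with $P=0$ and initial value $G(0)\in L^2$. By \eqref{E1}, $\|\sqrt v\,G^0\|_{\infty,2}+\|G^0\|_{2,\infty}\le C$.

Each increment of $\theta$ is bounded in $L^1$, so $|\Delta^k\theta|_2\le C/\ell_k$. Together with \eqref{t1} and \eqref{H2}, this gives
\[
\|\sqrt v\,\cG\theta\|_{2,2}\le C\sum_k\ell_k^{1/2}\min\{F^{1/2},\ell_k^{-1}\}\le CF^{1/4}.
\]
By \eqref{E0} and \eqref{b}, $\|\sqrt v\,\cG\cE\|_{2,2}\le CB^{1/2}$. Hence $Z\le CF^{1/4}+CB^{1/2}\le CF^{1/4}+CZ^{1/3}$. The bounds for $Z$ and $B$ follow.

The magnetic energy satisfies
\begin{equation}\label{Et}
\cE_t=\bb\cdot\bJ_y-\tfrac12|\bb|^2u_y=(\bb\cdot\bJ)_y-r,\qquad r=\bb_y\cdot\bJ+\tfrac12|\bb|^2u_y .
\end{equation}
From $\lambda u_y=v\sigma+\gamma\theta$ and Lemma \ref{basic} we get
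\[
\|r\|_{1,1}\le C(B^2+BW+ZB^{1/2}),\qquad\|\bb\cdot\bJ\|_{4/3,2}\le\|\bb\|_{4,\infty}\|\bJ\|_{2,2}\le CB^{3/2}.
\]
Since $\bb$ vanishes on $\partial I$, \eqref{test} and H\"older's inequality bound the increment of $\cE$ over an interval $\mathcal T$ of length $\ell^2$, in the norm of $X_\ell^*$, by
\[
C\|r\|_{L^1(\mathcal T;L^1)}+\|\bb\cdot\bJ\|_{L^{4/3}(\mathcal T;L^2)} .
\]
Put $A=F^{1/2}+BW$. It follows that $|\Delta^k\cE|_2\le|\Delta^k\cE|_{4/3}\le CA$. By \eqref{test} we also have $|\Delta^k\cE|_2\le\ell_k^{3/2}\|\cE_t\|_{2,2}$. With $M'=M+\|\cE_t\|_{2,2}$, these bounds and \eqref{t1} give
\[
|\Delta^k\Pi|_2\le CA\min\{1,(M'\ell_k)^{1/3}\},\qquad[\Delta^k\Pi]_{\ell_k}\le C\ell_k^{1/12}(F^{3/4}+BW).
\]
We insert this in Lemma \ref{dyadic} and sum over $k$. Note that $\sum_k\min\{1,(M'\ell_k)^{1/3}\}\le C\log M'$, and that interpolation in \eqref{H2} gives $\|\sqrt v\,H_k\|_{3,2}\le C\ell_k^{1/6}A$. We obtain
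\[
\|G\|_{1,\infty}\le C(F^{3/4}+BW),\qquad\|G\|_{2,\infty}\le CA\log M',\qquad\|\sqrt v\,G\|_{3,2}\le CA .
\]
The lemma follows, because $\|\sigma-G\|_{2,\infty}\le CB$ and $\|u\|_\infty\le\|u_y\|_1\le C(1+\|\sqrt v\,G\|_2)$.
\end{proof}

The last lemma reduces the pointwise bounds to estimates for the transverse fields. Its constants also depend on $C_0$.

\begin{lemma}\label{close}
Let $0<T_1\le T$, and suppose that $W\le C_0B$ for all $T'\le T_1$. Then, for these $T'$,
\begin{equation}\label{c1}
F+B+\|\sigma\|_{1,\infty}+\|u\|_{3,\infty}\le C,\qquad\|\sqrt v\,u_x\|_{2,2}\le CL,\qquad V\le CM .
\end{equation}
Suppose in addition that
\begin{equation}\label{c2}
\|(\bb_x,\sqrt\mu\,\bw_x)\|_{2,\infty}\le C_0L,\qquad\|\cE_t\|_{2,2}\le C_0M\qquad\text{for all }T'\le T_1 .
\end{equation}
Then $M+V+\|u_y\|_{2,\infty}\le C$ for $T'=T_1$.
\end{lemma}

\begin{proof}
By \eqref{en}, \eqref{b} and Lemma \ref{stress},
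\[
F\le C+C\|\sigma\|_{1,\infty}\le C(F^{3/4}+B^2)\le CF^{3/4}.
\]
So $F\le C$. The rest of \eqref{c1} follows from Lemmas \ref{basic}, \ref{press} and \ref{stress}.

Assume \eqref{c2}. Then \eqref{s2} gives $\|\sigma\|_{2,\infty}\le CL$. Put $\Upsilon(t)=1+\int_0^t\Theta\,ds$, so that $v\le C\Upsilon$ by \eqref{v}. By \eqref{f}, there are a function $h\ge0$ and a constant $C_1\ge1$ such that
\[
\|f(t)\|_\infty\le C\|\sigma(t)\|_\infty\Theta(t)+h(t)\Upsilon(t),\qquad\int_0^{T'}h\,dt\le C_1L(T')^2\quad(T'\le T_1).
\]
Let $0\le t_0<T'\le T_1$ and $\Lambda\ge1$, and set $Y=\Theta+\Lambda\Upsilon$. The maximum principle for \eqref{heat} gives
\[
Y(t)\le Y(t_0)+\int_{t_0}^t\Big(C\|\sigma\|_\infty+\frac h\Lambda+\Lambda\Big)Y\,ds,\qquad t_0\le t\le T' .
\]
By Gronwall's inequality,
\[
M(T')\le C\Lambda M(t_0)\exp\Big(\frac{C_1L(T')^2}\Lambda+\Lambda(T'-t_0)\Big).
\]
Choose $\Lambda=4C_1L(T')$. If $T'-t_0\le1/(16C_1)$, the exponential is at most $M(T')^{1/2}$. Since $L\le CM^{1/6}$, we obtain $M(T')\le CM(t_0)^3$. At most $16C_1T+1$ such steps give $M(T_1)\le C$. The bounds for $V$ and for $\lambda u_y=v\sigma+\gamma\theta$ follow.
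\end{proof}

\subsection{Proof of Theorem 1.1(i)}

Let $\mu\in[\mu_0,\mu_1]$, and allow $C$ to depend on $\mu_0$. Since $\|\bw\|_\infty\le C+\|\sqrt v\,\bw_x\|_2$, we have $W\le CB$. Hence \eqref{c1} holds for all $T'\le T$. It remains to verify \eqref{c2}.

In this paragraph we use the variables $(x,t)$, in which
\begin{equation}\label{beq}
\bb_t-\nu\bb_{xx}=\bw_x-(u\bb)_x .
\end{equation}
By \eqref{c1}, $\|\bw_x\|_{L^2(Q_{T'})}\le C$ and $\|u_x\|_{L^2(Q_{T'})}\le CL$. The Dirichlet heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/4}$. Its composition with $\partial_x$ acts on $L^\infty$ with norm at most $Ct^{-1/2}$. Duhamel's formula and H\"older's inequality therefore give
\[
\|\bb(t)\|_\infty^3\le C+C\int_0^t\|u\|_\infty^3\|\bb\|_\infty^3\,ds ,
\]
and so $|\bb|\le C$ by \eqref{c1}. Testing \eqref{beq} with $-\bb_{xx}$, we find
\[
\frac d{dt}\int_\Omega|\bb_x|^2dx+\nu\int_\Omega|\bb_{xx}|^2dx\le C\|u\|_\infty^2\int_\Omega|\bb_x|^2dx+C\int_\Omega(u_x^2+|\bw_x|^2)\,dx .
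\]
Hence $\|\bb_{xx}\|_{L^2(Q_{T'})}\le CL$.

We return to the mass coordinate. The last estimate and \eqref{Et} yield
\[
\|\bb_x\|_{2,\infty}+\|\sqrt v\,\bJ_x\|_{2,2}\le CL,\qquad\|\cE_t\|_{2,2}\le CV^{1/2}L\le CM .
\]
Since $v\bS=\mu\bw_y+v\bb$, the function $\bS$ is a weak solution of $(v\bS)_t-\mu\bS_{yy}=\bJ_y$, with $\bS_y=(\bw^\pm)'$ on $\partial I$ and $\bS(0)\in L^2$. The boundary terms are at most $C\|\bS\|_\infty$, so the proof of \eqref{E1} gives
\[
\frac d{dt}\int_Iv|\bS|^2+\mu\int_I|\bS_y|^2\le C+C\int_Iv|\bS|^2+\int_Iv|\bJ_x|^2 .
\]
Thus $\|\bS\|_{2,\infty}\le CL$, and $\|\bw_x\|_{2,\infty}\le CL$. This proves \eqref{c2}.

Lemmas \ref{close} and \ref{basic} now give \eqref{box}, with one constant $C$ for all conductivities. Take $N>C$. The solution that Theorem A provides for $\kappa^N$ has $(\rho,\theta)\in\mathcal B_N$, so it solves the problem for $\kappa$. This completes the proof of (i).

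\subsection{Proof of Theorem 1.1(ii)}

Let $\mu=0$. Conditions (a) and (b) are unchanged when $\kappa$ is replaced by $\kappa^N\ge\kappa$. As above, it therefore suffices to bound $M$ and $V$ for solutions in $\mathbb F$. In case (a) the bound may depend on $\kappa$ only through $\kappa_1,\alpha,q$. In case (b) it must not depend on $\kappa$.

We first record two consequences of \eqref{lag}. Since $\nu\bw_t=\nu\bb_y=v(\bJ-\bw)$,
\begin{equation}\label{w}
\|\bw\|_{\infty,\infty}+\|\bb_x\|_{2,\infty}\le C\|\bw_0\|_\infty+CV\|\bJ\|_{2,\infty}.
\end{equation}
Next, $\int_Iv\bJ\cdot\psi=-\nu\int_I\bb\cdot\psi_y+\int_Iv\bw\cdot\psi$ for all $\psi\in H^1(I;\mathbb R^2)$. Differentiate this in time, use $v\bb_t=\bJ_y-u_y\bb$, and test the resulting weak equation with $\bJ\in L^2H^1$. We obtain
\begin{equation}\label{J}
\frac12\frac d{dt}\int_Iv|\bJ|^2+\nu\int_I\frac{|\bJ_y|^2}v=\int_Iu_y\Big(\frac\nu v\,\bb\cdot\bJ_y+\bw\cdot\bJ-\frac12|\bJ|^2\Big)+\int_Iv\,\bb_y\cdot\bJ .
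\end{equation}

\medskip
{\bf Case (a).} Take $T'=T$. We write $X\preceq Y$ if $X\le C_\epsilon M^\epsilon Y$ for every $\epsilon>0$.

{\bf Step 1.} We claim that $V+\int_0^T\Theta\,dt\preceq1$. By \eqref{b} and Lemmas \ref{press} and \ref{stress},
\[
F\le C+CZ\|\theta/\sqrt v\|_{2,2}\le CF^{3/4}L .
\]
Hence $F\le CL^4$ and $B\le CL^{2/3}$. In particular $F\preceq1$ and $e^{CB}\preceq1$.

By \eqref{en} there is $K_0\in[1,C]$ with $\min_y\theta(y,t)\le K_0$ for all $t$. If $K\ge K_0$ and $\Theta(t)\ge2K$, then $\theta(\cdot,t)$ takes every value in $[K,2K]$. By \eqref{new},
\[
\int_I\beta_K'(\theta)\,a|\theta_y|\,dy\ge C^{-1}V^{-1-\alpha}K^{1+q}.
\]
Lemma \ref{flux} bounds the time integral of the left side by $CF/K$. Therefore
\[
|\{t:\Theta(t)\ge2K\}|\le CFV^{1+\alpha}K^{-2-q}.
\]
Put $\eta=(1+\alpha)/(2+q)<1$. Integrating over $K\ge K_0V^\eta$, which is possible since $q>-1$, we find $\int_0^T\Theta\,dt\le CFV^\eta$. Now \eqref{v} gives $V\preceq V^\eta$, and the claim follows. As a consequence,
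\begin{equation}\label{low}
W+\|(u_y,\bb_y,\bJ)\|_{2,2}\preceq1 .
\end{equation}

{\bf Step 2.} We claim that $\|(\sigma,\bb_x)\|_{2,\infty}\preceq1$. Let $Y=1+\|\bJ\|_{\infty,2}+\|\bJ_y\|_{2,2}$. By interpolation and \eqref{low}, $\|\bJ\|_{2,\infty}\preceq Y^{1/2}$. By \eqref{bsup} and $\nu\bb_x=\bJ-\bw$, also $\|\bb\|_{\infty,\infty}\preceq Y^{1/2}$. Integration of \eqref{J} gives
\[
Y^2\preceq1+\|u_y\|_{2,2}\big(\|\bb\|_{\infty,\infty}\|\bJ_y\|_{2,2}+\|(\bw,\bJ)\|_{\infty,2}\|\bJ\|_{2,\infty}\big)\preceq Y^{3/2}.
\]
So $Y\preceq1$. Then \eqref{w} gives $\|\bb_x\|_{2,\infty}\preceq1$, and \eqref{Et} gives $\|\cE_t\|_{2,2}\preceq1$. The bound for $\sigma$ follows from \eqref{s2}.

{\bf Step 3.} By the maximum principle, \eqref{f} and the two previous steps,
\[
M\le C+C\|\sigma\|_{2,\infty}\Big(M\int_0^T\Theta\,dt\Big)^{1/2}+CV\|(\sigma,\bb_x)\|_{2,\infty}^2\preceq M^{1/2}.
\]
Hence $M\le C$, and then $V\le C$ by Step 1.

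\medskip
{\bf Case (b).} Let $\epsilon=\|(\bw_0,\bb_0)\|_{H^1}\le1$. The constants below are uniform for such data. The quantity
\[
\Xi(T')=W+\|\bb_x\|_{2,\infty}+\|\cE_t\|_{2,2}
\]
is continuous and nondecreasing in $T'$, and tends to zero with $T'$. Suppose that $\Xi(T_1)\le1$. Lemma \ref{close} with $C_0=1$ gives $M+V+\|u_y\|_{2,\infty}\le C$ on $(0,T_1)$. Put $\mathcal Y=\int_I(|\bw|^2+v|\bb|^2+v|\bJ|^2)\,dy$. Adding \eqref{tr} and \eqref{J}, and using $\nu\bb_y=v(\bJ-\bw)$, we get
\[
\mathcal Y'+C^{-1}\|\bJ_y\|_2^2\le C(1+\|u_y\|_\infty^2)\,\mathcal Y,\qquad\mathcal Y(0)\le C\epsilon^2 .
\]
Thus $\sup\mathcal Y+\|\bJ_y\|_{2,2}^2\le C\epsilon^2$. By \eqref{bsup}, \eqref{Et} and \eqref{w}, it follows that $\Xi(T_1)\le C\epsilon$. If $\epsilon\le\epsilon_0:=1/(2C)$, continuity gives $\Xi(T)\le1$. Hence $M+V\le C$ on $(0,T)$, and (ii) is proved.

\subsection{Proof of Theorem 1.1(iii)}

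Choose $N>2$ so that $(\bar\rho,\bar\theta)$ takes its values in $\mathcal B_{N/2}$. The given solution is then the unique solution in $\mathbb F$ of the problem with $\mu=0$ and conductivity $\kappa^N$. By Theorem A, the densities and temperatures of the solutions for $\kappa^N$ converge uniformly to $(\bar\rho,\bar\theta)$ as $\mu\to0$. So there is $\mu_0>0$ such that they lie in $\mathcal B_N$ for $\mu\le\mu_0$. By uniqueness, for these $\mu$ they are the solutions for $\kappa$.

For $\mu_0\le\mu\le\mu_1$ we have \eqref{box}. Hence there is a single $N'\ge N$ such that $(\rho,\theta)\in\mathcal B_{N'}$ for all $\mu\in[0,\mu_1]$. The whole family therefore solves the problem with conductivity $\kappa^{N'}$, and \eqref{unif}--\eqref{conv} follow from Theorem A. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem 1.3}

Once Theorem \ref{main}(iii) is known, the argument of \cite[Section 3]{QYYZ} applies. By \eqref{conv}, the components $\rho,u,\bb,\theta$ converge uniformly on $Q_T$. For $0<\delta<1/4$, the weighted bounds in \eqref{unif} and in the definition of $\mathbb F$ give
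\[
\int_\delta^{1-\delta}|\bw_x-\bar\bw_x|^2\,dx\le C/\delta\qquad\text{for a.e. }t .
\]
Interpolating this with \eqref{rate}, we obtain
\[
\|\bw-\bar\bw\|_{L^\infty((\delta,1-\delta)\times(0,T))}^2\le C\sqrt\mu+C\big(\sqrt\mu/\delta\big)^{1/2},
\]
which tends to zero for $\delta=\delta(\mu)$.

On the other hand, $\bw-\bar\bw$ is continuous on $\overline\Omega$ for a.e.\ $t$. Its norm in $L^\infty(Q_T)$ is therefore at least
\[
\max\big\{\|\bw^--\bar\bw(0,\cdot)\|_{L^\infty(0,T)},\ \|\bw^+-\bar\bw(1,\cdot)\|_{L^\infty(0,T)}\big\},
\]
which is positive and independent of $\mu$. This proves Theorem \ref{BL}.

\end{document}
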